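\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\centerline{\large \bf A degree-free uniform bound for rational points}
\centerline{\large \bf over almost all primitive number fields}

\bigskip

\noindent Claude. Autonomous unpublished manuscript

\section{Introduction}

Two conjectures of S. Lang \cite{l} describe varieties of general type.
The {\em weak conjecture} says that such a variety, of positive dimension
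over a number field, never has a Zariski dense set of rational points.
The {\em geometric conjecture} says that, over $\bC$, its positive
dimensional subvarieties which are not of general type all lie in one
proper closed subset.

Write $B(K,g)$ for the supremum of $\#C(K)$ over all curves $C$ of genus
$g\geq 2$ over a number field $K$. L. Caporaso, J. Harris and B. Mazur
\cite{chm} deduced from the weak conjecture that $B(K,g)$ is finite.
Extending work of D. Abramovich \cite{a1}, P. Pacelli
\cite[Theorem 1.1]{p} proved under the same hypothesis that
$$B(L,g)\leq B_K(d,g)\qquad\mbox{whenever } [L:K]=d,$$
with a constant depending only on $K$, $d$ and $g$. She also suggested
studying the dependence on the field under the strong form of Lang's
conjecture.

Pacelli's theorem was extended to higher dimensions in \cite{av} and
\cite{a2}. The strong conjecture gives a bound depending on $g$ alone, at
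the price of finitely many exceptional curves over each field
\cite{chm2}. The unconditional bounds of \cite{dgh} and \cite{k} involve
the Mordell--Weil rank. Proofs of Lang's conjectures have just been
announced: see \cite[\S1.4]{tu} for the announcement of L. Alp\"oge, and
\cite[\S2]{d} for the statements of the preprint \cite{o}, which cover
both conjectures. We have not checked these proofs, and we keep the
conjectures as hypotheses.

The constant $B_K(d,g)$ is necessarily unbounded in $d$, since a fixed
curve gains points as the field grows. We will show that among primitive
extensions this growth is caused by a very sparse set of fields. Over all
the others there is a bound independent of $d$, with no exceptional curves.

Let $\Delta_L$ be the absolute value of the discriminant of $L$ over
$\bQ$, and let $\Lt$ be the Galois closure of $L$ over $K$. The extension
$L/K$ is {\em primitive} if no field lies strictly between $K$ and $L$.
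We say that a curve over $F$ {\em comes from} a subfield $F'$ if it has a
model $C'$ over $F'$ with $C'(F')=C'(F)$.

\begin{theorem}\label{main}
Assume Lang's weak and geometric conjectures. For each $g\geq2$ there is an
integer $N(g)$ with the following property. Let $K$ be a number field,
$d\geq2$ and $\varepsilon>0$. Then all but $O(Y^{1/2+\varepsilon})$ of the
extensions $L/K$ of degree $d$ with $\Delta_L\leq Y$ satisfy:
\begin{enumerate}
\item[(a)] Every curve of genus $g$ over $L$ with more than $N(g)$ rational
points comes from a field $L'$ with $K\subseteq L'\subsetneq L$.
\item[(b)] If $L/K$ is primitive, then every curve of genus $g$ over $\Lt$
with more than $N(g)$ rational points comes from $K$. In particular
$$B(K,g)\leq B(L,g)\leq B(\Lt,g)\leq\max\{B(K,g),\,N(g)\}.$$
\end{enumerate}
The implied constant depends on $K$, $d$, $g$ and $\varepsilon$.
\end{theorem}

There are $\gg Y^{1/2+1/d^2}$ extensions of $K$ of degree $d$ with Galois
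group $S_d$ and $\Delta_L\leq Y$ (\cite[Theorem 1.1]{ev}; the case $d=2$ is
classical), and they are primitive. So the exceptions have density zero
among primitive extensions ordered by discriminant. Put
$B(g)=\max\{B(\bQ,g),N(g)\}$, and let $K_g$ be a number field over which
some curve of genus $g$ has at least $N(g)$ points. We obtain:

\begin{corollary}\label{cor}
Assume both conjectures. There is a number $B(g)$, depending only on $g$,
such that for every $d\geq2$, for $100\%$ of the primitive number fields
$L$ of degree $d$, every curve $C$ of genus $g$ over $L$ satisfies
$$\#C(L)\leq B(g).$$
If $K$ contains $K_g$, then $B(L,g)=B(K,g)$ for $100\%$ of the primitive
extensions $L/K$ of each degree.
\end{corollary}

When $d$ is prime, all fields of degree $d$ are primitive. For composite
$d$ the inequality in (b) needs some such condition, because a fixed field
$L'$ with $B(L',g)$ large has $\gg Y$ quadratic extensions. The exponent
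$1/2$ is also the right one:

\begin{proposition}\label{sharp}
Assume the weak conjecture. Fix $K$, $g\geq2$ and $n\geq4$, and put
$q=1+2^{n-2}(n-3)$. For every $d\geq2q+1$, the number of primitive
extensions $L/K$ of degree $d$ with $\Delta_L\leq Y$ and $B(L,g)\geq n$ is
$$\gg Y^{\frac12-\frac{q-1}{d+q-1}}\qquad\mbox{as } Y\to\infty.$$
\end{proposition}

Thus no smaller exponent works for all $d$ in Theorem \ref{main}, however
large $N(g)$ is taken.

The theorem has limits. It gives no value for $N(g)$, and no upper bound
for the growth of $B_K(d,g)$ itself. It says nothing about a family of
fields, such as the cyclic cubic fields, which has only $O(Y^{1/2})$
members. Unlike Pacelli's theorem it uses the geometric conjecture, though
only for one statement about moduli spaces (Lemma \ref{moduli}).

\subsection{Acknowledgements}
The idea of turning points of degree $d$ into rational points on a
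quotient of a product is taken from \cite{a1} and \cite{p}. Lemmas
\ref{moduli} and \ref{fibers} are variants of arguments in \cite{chm} and
\cite{av}. The uniform consequences of Lang's conjecture have been used to
count points slice by slice in \cite{eg}. The study of the fields over
which a variety gains points was begun by Mazur and Rubin \cite{mr}, and
lower bounds like Proposition \ref{sharp}, with smaller exponents, appear
in \cite{lt} and \cite{ke}. For a single curve of genus at least $2$ over
$\bQ$, Khawaja and Siksek \cite{ks} conjecture that $100\%$ of the fields of
degree $d$ carry no new point, and they deduce some cases from the $abc$
conjecture. Proposition \ref{prop} below shows in passing that their
conjecture follows from Lang's weak conjecture.

\section{Definitions and Main Ideas}

We fix $K\subset\Kb\subset\bC$ and regard extensions of $K$ as subfields of
$\Kb$. Varieties are quasi-projective and may be reducible. Curves of genus
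$g$ are smooth, projective and geometrically connected. A point counts as
a variety of general type.

\begin{definition}
An irreducible closed subvariety of a complex variety is {\em special} if
it is not of general type. As in \cite{av}, a variety $X$ is
{\em geometrically mordellic}, or {\em GeM}, if $X_\bC$ has no special
subvariety.
\end{definition}

Curves of genus at least $2$ are GeM, and a locally closed subset of a GeM
variety is GeM.

\begin{lemma}\label{image}
Let $f:X\to X'$ be a morphism of complex varieties with GeM fibers. If
$V\subseteq X$ is special, so is $\overline{f(V)}$. In particular, a product
of GeM varieties is GeM.
\end{lemma}

{\bf Proof:} Suppose $\overline{f(V)}$ is of general type. Pass to smooth
projective models of $V\to\overline{f(V)}$ and take the Stein
factorization. Its base is generically finite over $\overline{f(V)}$, and
its general fiber is birational to a subvariety of a fiber of $f$. Both are
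of general type, hence so is $V$ by Viehweg's additivity theorem
\cite[Satz III]{v}. Q.E.D.

\medskip

Fix $g\geq2$. A point of a curve is {\em rigid} if no nontrivial geometric
automorphism fixes it. There are at most $84(g-1)$ automorphisms, and each
nontrivial one has at most $2g+2$ fixed points. So at most
$r(g)=84(g-1)(2g+2)$ points fail to be rigid. We use two facts from
\cite[\S\S2--3]{chm2}.
\begin{itemize}
\item Curves of genus $g$ with a rigid point have a quasi-projective fine
moduli space $M^*$ over $\bQ$. Let $\cC\to M^*$ be the universal curve.
\item If $B\subseteq M^*_\bC$ is an irreducible subvariety, then the fibered
power $\cC^k_B$ of the universal curve over $B$ is of general type for
large $k$.
\end{itemize}
Let $X_n$ be the complement of the big diagonal in $\cC^n_{M^*}$. It
parametrizes tuples $(C,p;p_1,\ldots,p_n)$ with $p$ rigid and the $p_i$
pairwise distinct. One of the $p_i$ may equal $p$.

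\begin{lemma}\label{moduli}
Assume the geometric conjecture. There is an integer $n_0(g)$ such that
$X_n$ is GeM for all $n\geq n_0(g)$.
\end{lemma}

{\bf Proof:} We work over $\bC$. The maps $X_n\to X_k$ which forget some of
the $p_i$ have GeM fibers, so Lemma \ref{image} applies to them. Let
$F_n\subseteq M^*$ be the closure of the union of the images of the special
subvarieties of $X_n$. Then $F_{n+1}\subseteq F_n$, so there are $n_0$ and
$F$ with $F_n=F$ for $n\geq n_0$. We must show that $F$ is empty.

Suppose that $B$ is an irreducible component of $F$, and choose $k$ with
$\cC^k_B$ of general type. By the geometric conjecture, some proper closed
subset $R\subset\cC^k_B$ contains the big diagonal and all special
subvarieties. Since the relative canonical bundle is relatively ample,
there are an integer $a$ and a dense open $B'\subseteq B$ such that, for
$b\in B'$, a nonzero section of $\omega_{\cC_b^k}^{\otimes a}$ vanishes on
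$R_b$. We take $B'$ disjoint from the other components of $F$. By induction
on $k$, such a section cannot vanish on $\Sigma^k$ if
$\Sigma\subset\cC_b$ has more than $a(2g-2)$ elements.

Take $n\geq n_0$ with $n>a(2g-2)$. As $B'$ is open in $F_n$, some special
$V\subseteq X_n$ contains a point $(b;p_1,\ldots,p_n)$ with $b\in B'$. The
image of $V$ in $M^*$ is irreducible, lies in $F$ and contains $b$, so it
lies in $B$. Some $k$-tuple of the $p_i$ is outside $R$, and its entries are
then distinct. The corresponding projection of $V$ has as its closure a
special subvariety of $\cC^k_B$ not contained in $R$. This is a
contradiction. Q.E.D.

\medskip

If $[L:K]=d$, the group $\Gal(\Lt/K)$ permutes the $d$ embeddings of $L$
over $K$, and so we can speak of its transpositions.

\begin{definition}
Let $X$ be a variety over $K$. A pair $(L,x)$, with $[L:K]=d$ and
$x\in X(\Lt)$, is {\em admissible} if no transposition in $\Gal(\Lt/K)$
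fixes all the conjugates of $x$ over $K$.
\end{definition}

We need two examples. If $K(x)=L$, the conjugates of $x$ generate $\Lt$, so
$(L,x)$ is admissible. If $L/K$ is primitive and
$x\in X(\Lt)\setminus X(K)$, then $(L,x)$ is again admissible. Indeed, a
primitive group containing a transposition $\tau$ is $S_d$, and is generated
by the conjugates of $\tau$. If $\tau$ fixed all conjugates of $x$, then all
conjugates of $\tau$ would fix $x$, and $x$ would lie in $X(K)$.

The main step of the paper is the following count.

\begin{proposition}\label{prop}
Assume the weak conjecture. Let $X$ be a GeM variety over $K$, let
$d\geq2$, and let $\varepsilon>0$. The number of admissible pairs $(L,x)$
with $\Delta_L\leq Y$ is $O(Y^{1/2+\varepsilon})$.
\end{proposition}

{\bf Proof of Theorem \ref{main} from Proposition \ref{prop}:} Put
$$N(g)=\max\{n_0(g),\,r(g)\}.$$
Let $F$ be $L$ or $\Lt$, and let $C$ be a curve of genus $g$ over $F$ with
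$C(F)=\{p_1,\ldots,p_n\}$ and $n>N(g)$. By Pacelli's theorem
$n\leq\max_{e\leq d!}B_K(e,g)$, so only finitely many values of $n$ occur.
Some point $p\in C(F)$ is rigid, and we obtain
$$x=(C,p;p_1,\ldots,p_n)\in X_n(F).$$
The universal curve gives a model of $C$ over $K(x)$ on which all the $p_i$
are rational. That is, $C$ comes from $K(x)$. If $C$ violates (a), then
$K(x)=L$. If $C$ violates (b), then $L/K$ is primitive and
$x\notin X_n(K)$. In both cases $(L,x)$ is admissible for $X_n$, which is
GeM by Lemma \ref{moduli}. Now sum the bound of Proposition \ref{prop} over
$n$. Q.E.D.

\medskip

Here is the idea behind Proposition \ref{prop}. Take $k$ admissible pairs
$(L_i,x_i)$ and an algebraic integer $\alpha_i\in L_i$ of controlled size
for each, and form
$$y=\sum_{i=1}^k\operatorname{Tr}_{L_i/K}(\alpha_i^m),\qquad m=dk+2.$$
The data with a given value of $y$ define rational points on a finite
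quotient of the product of a Fermat hypersurface and a power of $X$. On the
hypersurface alone the transpositions act as reflections, which can make
the quotient lose general type. Admissibility forces them to act on the
other factor too, and this is exactly enough to keep it. So, outside a
closed subset, each value of $y$ occurs a bounded number of times. Since
there are few values of $y$, there are few pairs.

\section{Background Lemmas}

The fibered power theorem \cite[Theorem 0.1]{a2} states that, for a smooth
family $\cG\to T$ of positive dimensional complex varieties of general type
over an irreducible base, some $\cG^n_T$ has a dominant rational map to a
positive dimensional variety of general type. If the family is defined over
$K$, we may specialize the map and its target to a number field. The weak
conjecture then implies that $\cG^n_T(K)$ is not dense.

\begin{lemma}\label{fibers}
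Assume the weak conjecture. Let $Z$ be a geometrically integral variety over
$K$, and let $f:Z\to\bA^1$ be a dominant morphism whose geometric generic
fiber is irreducible and of general type. Then there are a dense open set
$U\subseteq Z$ and an integer $N$ such that
$$\#\{z\in U(K): f(z)=y\}\leq N\qquad\mbox{for all } y\in K.$$
\end{lemma}

{\bf Proof:} We may take $Z$ affine. List its nonzero regular functions as
$h_1,h_2,\ldots$. If the lemma is false, then for each $\nu$ there are
$y_\nu\in K$ and a set $\Sigma_\nu\subseteq Z(K)$ of $\nu$ points at which
$f=y_\nu$ and $h_1\cdots h_\nu\neq0$.

Let $K^*$ be the ultrapower of $K$ with respect to a nonprincipal
ultrafilter on the indices $\nu$. The $y_\nu$ define an element $y\in K^*$,
and the $\Sigma_\nu$ define an infinite set $\Sigma$ of $K^*$-points of the
fiber $Z_y$. No $h_i$ vanishes at any point of $\Sigma$, so every point of
$\Sigma$ lies over the generic point of $Z$. In particular $y$ is
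transcendental over $K$, and $Z_y$ is the base change to $K^*$ of the
generic fiber $Z_\eta$.

Let $\Gamma$ be a positive dimensional irreducible component of the closure
of $\Sigma$ in $Z_y$. It has a dense set of $K^*$-points, so it is
geometrically irreducible, and it dominates $Z_\eta$. Thus $\Gamma$ is the
generic member of a family of subvarieties covering a variety of general
type, and is itself of general type. (We recall the reason. On smooth
projective models, a member of the family has trivial normal bundle in the
total space, and the total space dominates $Z_\eta$. Pulling back forms
therefore gives a nonzero map $\omega_{Z_\eta}|_\Gamma\to\omega_\Gamma$. Its
source is big, because $\Gamma$ meets the open set where a pluricanonical
map is an embedding.)

Spread out a smooth projective model of $\Gamma$ to a smooth family
$\cG\to T$ of varieties of general type, where $T$ is the spectrum of a
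finitely generated $K$-subalgebra of $K^*$. As $K$ is algebraically closed
in $K^*$, the variety $T$ is geometrically irreducible. For every $n$, the
$K^*$-points of $\Gamma^n$ are dense. Hence every nonempty affine open
subset of $\cG^n_T$ has a $K^*$-point. A finite system of equations over $K$
which is solvable in $K^*$ is solvable in $K$. So $\cG^n_T(K)$ is dense for
every $n$, contrary to the remark before the lemma. Q.E.D.

\medskip

Now let $k\geq d\geq2$ and $m=dk+2$. Let $\Phi\subset\bP^{dk}$ be the Fermat
hypersurface
$$\sum_{i=1}^k\sum_{s=1}^d v_{is}^m=v_0^m.$$
It is smooth and irreducible, with canonical bundle $\mathcal{O}(1)$. The
group $S_d^k\subset S_{dk}$ acts on it, the $i$-th factor permuting
$v_{i1},\ldots,v_{id}$. By a transposition in $S_d^k$ we mean an element
which is a transposition in $S_{dk}$.

\begin{lemma}\label{quotient}
Let a subgroup $H\subseteq S_d^k$ act on an irreducible complex variety $V$
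of general type. If no transposition in $H$ acts trivially on $V$, then
$(V\times\Phi)/H$ is of general type.
\end{lemma}

{\bf Proof:} By equivariant compactification and resolution we may take $V$
smooth and projective. Suppose $\sigma\in H$ fixes a point and acts on the
tangent space there with eigenvalues $\exp(2\pi\sqrt{-1}\,a_j)$, where
$0\leq a_j<1$. The sum of the $a_j$ is called the {\em age}. The Reid--Tai
criterion (\cite{r}, \cite{t}) says that if every $\sigma\neq1$ has age at
least $1$ at each of its fixed points, then invariant pluricanonical forms
extend to a desingularization of the quotient. Since $V\times\Phi$ is of
general type, it is enough to check this condition.

Let $\sigma\neq1$ fix $(w,[v])$, and let $\zeta$ be the eigenvalue of
$\sigma$ on $v\in\bC^{dk+1}$. The tangent space to $\bP^{dk}$ at $[v]$ is
$\operatorname{Hom}(\bC v,\bC^{dk+1}/\bC v)$. The equation of $\Phi$ is
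invariant, so $\sigma$ acts on the normal line of $\Phi$ by $\zeta^{-m}$.

Suppose $\zeta\neq1$. All cycles of $\sigma$ have length at most $d$, so
$\zeta$ has order at most $d$. The eigenvalue $1$ occurs at least $k+1$
times on $\bC^{dk+1}$. Hence $\zeta^{-1}$ occurs at least $k$ times on the
tangent space of $\Phi$, and the age is at least $k/d\geq1$.

Suppose $\zeta=1$. Then the nontrivial eigenvalues on the tangent space of
$\Phi$ are those of the permutation $\sigma$, and a cycle of length $\ell$
contributes $(\ell-1)/2$ to the age. The total is at least $1$ unless
$\sigma$ is a transposition, in which case it is $1/2$. But a transposition
acts on $V$ as a nontrivial involution. It is linearizable at $w$, so it has
the eigenvalue $-1$ on the tangent space of $V$ there. This supplies the
other $1/2$. Q.E.D.

\medskip

Put $\kappa=[K:\bQ]$ and $D=d\kappa$. For each extension $L/K$ of degree
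$d$, number its embeddings over $K$ once and for all as
$\iota_1,\ldots,\iota_d$, with $\iota_1$ the inclusion. Given $k$ such
fields and $\alpha=(\alpha_i)\in\prod L_i$, write
$$v(\alpha)=(\iota_s\alpha_i)_{i,s}\in\bA^{dk}(\Kb).$$
Let $\|\beta\|$ be the largest absolute value of a conjugate of $\beta$ over
$\bQ$.

\begin{lemma}\label{box}
Let $L_1,\ldots,L_k$ have degree $d$ over $K$, with $\Delta_{L_i}\leq Y$.
There is a finite set $A\subset\prod\mathcal{O}_{L_i}$ such that:
\begin{enumerate}
\item $\#A\geq Y^{k(D-1/2)}$;
\item $\|\alpha_i\|\leq DY$ for all $\alpha\in A$ and all $i$;
\item a nonzero polynomial on $\bA^{dk}_{\Kb}$ of degree at most $\delta$
vanishes at $v(\alpha)$ for at most $\delta Y^{-1/2}\#A$ elements
$\alpha\in A$.
\end{enumerate}
In particular, the set $v(\prod L_i)$ is Zariski dense in $\bA^{dk}_{\Kb}$.
\end{lemma}

{\bf Proof:} By Minkowski's second theorem, $L_i$ has a $\bQ$-basis of
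algebraic integers $e_{i1},\ldots,e_{iD}$ with
$\prod_j\|e_{ij}\|\leq\Delta_{L_i}^{1/2}$. Each factor is at least $1$, so
each is at most $Y^{1/2}$. Let $A$ consist of the tuples
$$\alpha_i=\sum_j a_{ij}e_{ij},\qquad a_{ij}\in\mathbf{Z},\quad
0\leq a_{ij}\leq Y/\|e_{ij}\|.$$
Each $a_{ij}$ takes more than $Y/\|e_{ij}\|\geq Y^{1/2}$ values, and the
first two statements follow.

By linear independence of the embeddings, the linear map
$(a_{ij})\mapsto v(\alpha)$ is surjective over $\Kb$. A nonzero polynomial
in $v$ therefore gives a nonzero polynomial of the same degree in the
$a_{ij}$, and the third statement is the Schwartz--Zippel lemma. Density
follows on letting $Y$ grow. Q.E.D.

\section{The Proof}

We now prove Proposition \ref{prop}. Our numbering of the embeddings
identifies each $\Gal(\Lt/K)$ with a subgroup of $S_d$. It suffices to count
the admissible pairs for which this is a fixed subgroup $G$. For such $L$,
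let $\rho_L:\Gal(\Kb/K)\to G$ be the restriction map, so that
$\gamma\iota_s=\iota_{\rho_L(\gamma)(s)}$.

Let $X^G$ be the product of copies of $X$ indexed by $G$. The group $G$ acts
on the right on $X^G$ and on $\bA^d$ by
$$(w\tau)_\sigma=w_{\tau\sigma},\qquad (v\tau)_s=v_{\tau(s)}.$$
Let $W\subseteq X^G$ be the open set of points fixed by no transposition in
$G$. It is defined over $K$, stable under $G$, and GeM. If $(L,x)$ is
admissible, then $w=(\sigma x)_{\sigma\in G}$ lies in $W(\Kb)$. For
$\gamma\in\Gal(\Kb/K)$ and $v=(\iota_s\beta)_s$ with $\beta\in L$, we have
\begin{equation}\label{twist}
\gamma(w)=w\,\rho_L(\gamma),\qquad \gamma(v)=v\,\rho_L(\gamma).
\end{equation}

Fix $k\geq d$, and put $m=dk+2$. A $k$-tuple $t=(L_i,x_i)_{i\leq k}$ of
admissible pairs gives a point $w(t)\in W^k(\Kb)$. For a locally closed set
$V\subseteq W^k_{\Kb}$, let $n(V,Y)$ be the number of tuples $t$ with
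$w(t)\in V$ and all $\Delta_{L_i}\leq Y$. We claim that
\begin{equation}\label{claim}
n(V,Y)=O(Y^{k/2+2\kappa})\qquad\mbox{for every closed } V.
\end{equation}
This will finish the proof. Indeed, $n(W^k,Y)$ is the $k$-th power of the
number of pairs being counted. That number is therefore
$O(Y^{1/2+2\kappa/k})$, and $k$ may be taken as large as we like.

We prove (\ref{claim}) by noetherian induction. We may assume that $V$ is
irreducible, and that the points $w(t)$ lying in $V$, with no restriction on
the discriminants, are dense in $V$. It is enough to bound $n(V',Y)$ for one
dense open subset $V'$ of $V$.

\medskip

{\em The auxiliary variety.} Consider the quotient map
$$\pi:W^k\times\bA^{dk}\to(W^k\times\bA^{dk})/G^k,$$
which is finite and defined over $K$. Put $Z=\pi(V\times\bA^{dk})$, an
irreducible closed subvariety over $\Kb$. By (\ref{twist}), the point
$$z(t,\alpha)=\pi(w(t),v(\alpha))$$
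is $K$-rational for every $t$ and every $\alpha\in\prod L_i$. By the last
statement of Lemma \ref{box}, those with $w(t)\in V$ are dense in $Z$. Hence
$Z$ is defined over $K$.

Let $H\subseteq G^k$ be the stabilizer of $V$. A general point of $V$ lies
on no other translate of $V$, so $(V\times\bA^{dk})/H\to Z$ is birational.
The invariant polynomial $\sum v_{is}^m$ gives a morphism $f:Z\to\bA^1$ over
$K$. Over an algebraic closure of $K(y)$, dividing the coordinates by
$y^{1/m}$ identifies the hypersurface $\sum v_{is}^m=y$ equivariantly with
an open subset of $\Phi$. So the geometric generic fiber of $f$ is
irreducible and birational to a base change of $(V\times\Phi)/H$.

The variety $V$ is of general type because $W^k$ is GeM. By the definition
of $W$, no transposition in $H$ has a fixed point on $V$. Lemma
\ref{quotient} shows that $(V\times\Phi)/H$ is of general type. Thus Lemma
\ref{fibers} applies to $f$, and provides an open set $U\subseteq Z$ and an
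integer $N$.

The inverse image of $U$ in $V\times\bA^{dk}$ is a dense open set. It
contains a set of the form
$$\{(w,v)\in V'\times\bA^{dk}: P(w,v)\neq0\},$$
where $V'\subseteq V$ is a dense affine open subset and $P$ is a nonzero
polynomial in $v$ with coefficients regular on $V'$. Shrinking $V'$, we
arrange that $P(w,\cdot)$ is nonzero for every $w\in V'$. We also multiply
$P$ by $\prod_i\prod_{s<s'}(v_{is}-v_{is'})$. Let $\delta$ be the resulting
degree in $v$. None of these choices depends on $Y$.

\medskip

{\em The count.} We may assume $Y\geq4\delta^2$. For each tuple $t$ counted
by $n(V',Y)$, choose a set $A_t$ as in Lemma \ref{box}. Let $S$ be the set
of pairs $(t,\alpha)$ with $\alpha\in A_t$ and $P(w(t),v(\alpha))\neq0$. At
least half of each $A_t$ satisfies this condition, so
\begin{equation}\label{lower}
\#S\geq\tfrac12\,Y^{k(D-1/2)}\,n(V',Y).
\end{equation}

A pair $(t,\alpha)\in S$ can be recovered from $(w(t),v(\alpha))$. First,
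$\alpha_i$ is the coordinate $v_{i1}$. Next, $L_i=K(\alpha_i)$, because the
$d$ numbers $\iota_s\alpha_i$ are distinct. Finally, $x_i$ is the coordinate
of the $i$-th component of $w(t)$ indexed by the identity of $G$. It follows
that the map
$$z:S\to U(K)$$
is at most $(\#G)^k$ to one.

The value
$$f(z(t,\alpha))=\sum_{i=1}^k\operatorname{Tr}_{L_i/K}(\alpha_i^m)$$
is an integer of $K$ whose conjugates all have absolute value at most
$dk(DY)^m$. There are $O(Y^{m\kappa})$ such integers, and each is the value
of $f$ at no more than $N$ points of $U(K)$. Since $m\kappa=kD+2\kappa$, we
get
\begin{equation}\label{upper}
\#S=O(Y^{kD+2\kappa}).
\end{equation}
Comparing (\ref{lower}) and (\ref{upper}) gives
$n(V',Y)=O(Y^{k/2+2\kappa})$. This proves (\ref{claim}), and with it
Proposition \ref{prop} and Theorem \ref{main}. Q.E.D.

\section{The Exponent}

It remains to prove Proposition \ref{sharp}. Let $T$ be the smooth
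projective curve over $K$ defined by
$$y_j^2=1+j^{2g+2}\,t,\qquad j=1,\ldots,n.$$
It is a geometrically connected $(\mathbf{Z}/2)^n$-cover of the $t$-line,
ramified with index $2$ over $n+1$ points. Its genus is therefore
$q=1+2^{n-2}(n-3)\geq2$. It has the rational point $P_0$ given by $t=0$ and
$y_1=\cdots=y_n=1$.

Let $P\in T(\Kb)$ generate an extension $L/K$ of degree $d$ with Galois
group $S_d$. Then $t(P)\neq0,\infty$, since points over $\bP^1(K)$ generate
abelian extensions. The curve
$$y^2=1+t(P)\,x^{2g+2}$$
has genus $g$ and has $L$-points with $x=1,\ldots,n$. Hence $B(L,g)\geq n$,
and we need only count such fields from below.

As $d\geq2q+1$, the linear system $|dP_0|$ is very ample, of dimension
$r=d-q$. Its universal divisor is finite and flat of degree $d$ over
$\bP^r$, with geometric monodromy group $S_d$ \cite[Chapter III, \S1]{acgh}.
Let $H_K$ be the multiplicative height relative to $K$. By Schanuel's
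theorem there are $\gg R^{r+1}$ points $u\in\bP^r(K)$ with $H_K(u)\leq R$,
while a thin set contains only $o(R^{r+1})$ of them
\cite[Chapters 2, 9 and 13]{s}. So for $\gg R^{r+1}$ of these $u$, the
divisor is a single closed point with Galois group $S_d$. For each, choose a
geometric point $P_u$ of the divisor and put $L_u=K(P_u)$.

The discriminant of the universal divisor is a form $\theta$ on $\bP^r$,
which we scale to have integral coefficients. Its degree is $e=2d+2q-2$, by
the Hurwitz formula for a general pencil. Spread out the universal divisor
to a finite flat cover of $\bP^r$ over $\mathcal{O}_K[1/M]$, with
discriminant $\theta$, for a suitable integer $M$. The fiber at $u$ is then
an $\mathcal{O}_K[1/M]$-order in $L_u$. Its discriminant is generated by
$\theta(u)\mathfrak{a}^{-e}$, where $\mathfrak{a}$ is the ideal generated by
the coordinates of $u$. This is an integral ideal of norm $O(H_K(u)^e)$. The
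primes dividing $M$ contribute a bounded factor to the discriminant of any
extension of degree $d$. Therefore $\Delta_{L_u}=O(R^e)$.

Distinct $u$ give distinct points $P_u$. By Pacelli's theorem, a given field
$L$ thus arises from at most $\#T(L)\leq B_K(d,q)$ values of $u$. We obtain
$\gg Y^{(r+1)/e}$ fields with $\Delta_L\leq Y$, and
$$\frac{r+1}{e}=\frac{d-q+1}{2(d+q-1)}=\frac12-\frac{q-1}{d+q-1}.$$
Q.E.D.

\begin{thebibliography}{HHHHHH}

\bibitem[A1]{a1} D. Abramovich, {\em Uniformit\'e des points rationnels des
courbes alg\'ebriques sur les extensions quadratiques et cubiques}, C. R.
Acad. Sci. Paris 321, p. 755--758, 1995.

\bibitem[A2]{a2} D. Abramovich, {\em A high fibered power of a family of
varieties of general type dominates a variety of general type}, Invent.
Math. 128, p. 481--494, 1997.

\bibitem[AV]{av} D. Abramovich, J. F. Voloch, {\em Lang's conjectures,
fibered powers, and uniformity}, New York J. Math. 2, p. 20--34, 1996.

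\bibitem[ACGH]{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
{\em Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[CHM]{chm} L. Caporaso, J. Harris, B. Mazur, {\em Uniformity of
rational points}, J. Amer. Math. Soc. 10, p. 1--35, 1997.

\bibitem[CHM2]{chm2} L. Caporaso, J. Harris, B. Mazur, {\em Uniformity of
rational points: an up-date and corrections}, Tunisian J. Math. 4, no. 1,
2022; arXiv:2012.14461.

\bibitem[D]{d} A. Desai, {\em On rational distance sets in Euclidean space},
arXiv:2612.20755.

\bibitem[DGH]{dgh} V. Dimitrov, Z. Gao, P. Habegger, {\em Uniformity in
Mordell--Lang for curves}, Ann. of Math. 194, p. 237--298, 2021.

\bibitem[EG]{eg} {\em Enumerative Galois theory via uniform Bombieri--Lang},
preprint, arXiv:2612.46628.

\bibitem[EV]{ev} J. Ellenberg, A. Venkatesh, {\em The number of extensions
of a number field with fixed degree and bounded discriminant}, Ann. of Math.
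163, p. 723--741, 2006.

\bibitem[Ke]{ke} C. Keyes, {\em Growth of points on hyperelliptic curves
over number fields}, arXiv:1909.04098.

\bibitem[KS]{ks} M. Khawaja, S. Siksek, {\em New algebraic points on
curves}, arXiv:2511.15635; part II, arXiv:2612.18897.

\bibitem[K\"u]{k} L. K\"uhne, {\em Equidistribution in families of abelian
varieties and uniformity}, arXiv:2101.10272.

\bibitem[L]{l} S. Lang, {\em Hyperbolic and Diophantine analysis}, Bull.
Amer. Math. Soc. 14, p. 159--205, 1986.

\bibitem[LT]{lt} R. Lemke Oliver, F. Thorne, {\em Rank growth of elliptic
curves in non-abelian extensions}, Int. Math. Res. Not., 2021.

\bibitem[MR]{mr} B. Mazur, K. Rubin, {\em Diophantine stability}, with an
appendix by M. Larsen, Amer. J. Math. 140, p. 571--616, 2018.

\bibitem[O]{o} OpenAI, {\em Vojta's conjecture and strong Bombieri--Lang},
preprint, 11 December 2026.

\bibitem[P]{p} P. Pacelli, {\em Uniform boundedness for rational points},
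Duke Math. J. 88, p. 77--102, 1997; arXiv:alg-geom/9601004.

\bibitem[R]{r} M. Reid, {\em Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. 46, Part 1, p. 345--414, 1987.

\bibitem[S]{s} J.-P. Serre, {\em Lectures on the Mordell--Weil theorem},
third edition, Vieweg, 1997.

\bibitem[Ta]{t} Y.-S. Tai, {\em On the Kodaira dimension of the moduli space
of abelian varieties}, Invent. Math. 68, p. 425--439, 1982.

\bibitem[Tu]{tu} G. Turcas, {\em On Serre's uniformity question and the
Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem[V]{v} E. Viehweg, {\em Die Additivit\"at der Kodaira Dimension
f\"ur projektive Faserr\"aume \"uber Variet\"aten des allgemeinen Typs},
J. reine angew. Math. 330, p. 132--142, 1982.

\end{thebibliography}
\end{document}
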